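\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assu}{Assumption}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Necessary and Sufficient Conditions for Identifiability in Dynamic
Networks with Partial Excitations and Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

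\begin{abstract}
This paper considers networks of linear time-invariant modules with a known
topology, in which some vertices are excited and some are measured. Three
results are presented. First, an acyclic network of strictly proper modules of
prescribed orders is generically identifiable if and only if every vertex is
excited or measured, every source is excited, and every sink is measured.
Second, for any topology and for rational modules with at least two free
numerator coefficients, a Jacobian rank test is necessary and sufficient for
generic identifiability in the presence of small unmodeled dynamics. For such
modules, generic local identifiability therefore implies generic
identifiability, although it does not for static gains. Third, deciding
identifiability for all nonzero modules of an acyclic network is complete for
the universal theory of the reals.
\end{abstract}

\section{Introduction}

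Interconnected systems are often modeled as dynamic networks, whose vertices
are signals and whose edges are transfer functions, called modules
\cite{vdh}. Before the modules are estimated, one has to know whether the
experiment determines them. This property, \emph{identifiability}, may be
required of all networks in a model set \cite{weerts,waarde}, or only of almost
all of them, in which case it is called \emph{generic} \cite{hgb}. If every
vertex is excited, or every vertex is measured, both questions have
graph-theoretic answers \cite{hgb,waarde}.

Less is known when both excitation and measurement are partial. Special
topologies are treated in \cite{bgh}, single modules in \cite{shi}, and
necessary conditions in \cite{nec,mgb}. For acyclic networks, Cheng, Shi, Lestas
and Van den Hof \cite{cheng} give vertex-wise sufficient conditions, stated with
ranks for identifiability (their Theorem~1) and with vertex-disjoint paths for
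generic identifiability (their Corollary~2). They also give a heuristic for
allocating few actuators and sensors.

A second line of work replaces each module by a scalar. Legat and Hendrickx
\cite{lh20} characterized generic \emph{local} identifiability by the rank of a
Jacobian, and asked whether it implies generic identifiability. They proved this
for separable networks \cite{lh23}. They also introduced a \emph{decoupled} test,
which agreed with the Jacobian test in all their experiments \cite{lh21}.
Recently, Hansson \cite{hansson} found cyclic networks that pass the Jacobian test
and yet admit two solutions, both for scalar modules and in the algebraic
framework of \cite{hma}. He leaves open what happens when the modules are
parameterized by numerator and denominator coefficients of prescribed orders,
and when they are strictly proper.

The current paper works with such parameterizations, and obtains conditions that
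are both necessary and sufficient. For acyclic networks of strictly proper
modules, Theorem~\ref{thm:graph} shows that the path conditions of \cite{cheng}
can be dropped, apart from their consequences at sources and sinks. This also
solves the allocation problem for these model sets. The result relies on the
orders being exact, so we next ask for identifiability that survives unmodeled
dynamics. Theorem~\ref{thm:rank} shows that the Jacobian test decides this
property for every topology. In particular, the question of Legat and Hendrickx
has a positive answer for the prescribed-order families of
Assumption~\ref{as:orders} below. An eight-vertex example shows that the
decoupled test cannot be used instead. Finally, Theorem~\ref{thm:hard} shows that
identifiability for all nonzero modules has no polynomial-time criterion unless
$\mathrm P=\mathrm{NP}$, even in acyclic networks.

Section~\ref{sec:pre} introduces the model. Section~\ref{sec:sym} studies the
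transformations of a network that preserve its data. Section~\ref{sec:main}
presents the main results, and Section~\ref{sec:con} concludes. All proofs are in
the appendix.

\section{Preliminaries and Dynamic Network Setup}\label{sec:pre}

\subsection{Notation and Graph Theory}

Let $\mathcal G=(\cV,\cE)$ be a simple directed graph with $L$ vertices, none of
them isolated. The edge $e=(i,j)$ leaves $i$ and enters $j$, and
$\bar e:=(j,i)$. The set of out-neighbors of $i$ is $\cN_i^+$. We write
$i\preceq j$ if $i=j$ or there is a directed path from $i$ to $j$. A source has no
in-neighbor, and a sink has no out-neighbor. Submatrices are indicated by
subscripts, with $\star$ standing for all indices. The generic rank of a matrix
is denoted by $\mathrm{gRank}$.

\subsection{Dynamic Network Model}

As in \cite{cheng}, the network is described by
\[
w(t)=G(q)w(t)+Rr(t),\qquad y(t)=Cw(t),
\]
where $R$ and $C$ select the excited vertices $\cR$ and the measured vertices
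$\cC$. The edge $e=(i,j)$ carries the unknown module $G_e=G_{ji}$, and all other
entries of $G$ are zero. Noise is omitted, because identifiability is based on
the transfer matrix from $r$ to $y$.

For a vector $g=(g_e)_{e\in\cE}$ of indeterminates, let $G(g)$ be the matrix with
these entries, and put
\[
T(g)=(I-G(g))^{-1},\qquad F(g)=T_{\cC,\cR}(g).
\]
We identify a network with the vector $\gamma$ of its modules, and call
$F(\gamma)$ its \emph{data}.

Write $x=q^{-1}$. Let $\cH$ be the Banach algebra of functions that are analytic
for $|x|<1$, continuous for $|x|\le1$ and real for real $x$, with the supremum
norm. Its rational elements are the proper stable transfer functions. A network
$\gamma\in\cH^\cE$ is \emph{well-posed} if $T(\gamma)$ has its entries in $\cH$.
The model set $\cM=\{\gamma(\theta):\theta\in\Theta\}$ is given by
\begin{equation}\label{eq:model}
\gamma_e(\theta)=H_e\frac{B_e}{A_e}
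=H_e\,\frac{b_{e,0}+\dots+b_{e,m_e}x^{m_e}}{1+a_{e,1}x+\dots+a_{e,n_e}x^{n_e}}.
\end{equation}
Here $H_e\in\cH$ is a fixed nonzero rational filter, such as a delay, and
$\theta\in\RR^d$ collects all coefficients $a_{e,l}$ and $b_{e,l}$. The set
$\Theta$ is nonempty and open, and all its networks belong to $\cH^\cE$ and are
well-posed. Finite impulse response (FIR), fixed-pole and output-error structures
are of this form.

\begin{definition}\label{def:id}
A model set is \emph{identifiable at} one of its networks if no other network in
the set has the same data. It is \emph{identifiable} if this holds at all its
networks. The set $\cM$ is \emph{generically identifiable} if it is identifiable
at $\gamma(\theta)$ for almost all $\theta\in\Theta$.
\end{definition}

These are the notions of \cite{cheng}. We also use a stronger one, in which the
competing modules need only be close to the model set.

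\begin{definition}\label{def:rob}
The set $\cM$ is \emph{robustly generically identifiable} if, for almost all
$\theta\in\Theta$, there is an $\epsilon>0$ with the following property. Among the
well-posed networks $\gamma(\theta')+\Delta$ with $\theta'\in\Theta$,
$\Delta\in\cH^\cE$ and $\|\Delta\|<\epsilon$, only $\gamma(\theta)$ has the data
$F(\gamma(\theta))$.
\end{definition}

Let $K(g)$ be the Jacobian of $F$. Its column for $e=(i,j)$ lists the entries of
$\partial F/\partial g_e=T_{\cC,j}T_{i,\cR}$. The test of \cite{lh20} for generic
local identifiability is
\begin{equation}\label{eq:rank}
\mathrm{gRank}(K)=|\cE|.
\end{equation}
It depends only on $(\mathcal G,\cR,\cC)$, and it can be checked in randomized
polynomial time by evaluating $K$ at a random point.

\section{Symmetries of Dynamic Networks}\label{sec:sym}

This section treats the modules as indeterminates, and the graph may have cycles.
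A \emph{symmetry} is a vector $\sigma\in\CC(g)^\cE$ with
$\det(I-G(\sigma))\ne0$ and $F(\sigma(g))=F(g)$.

The vertex signals can be rescaled by any $t\in(\CC\setminus\{0\})^\cV$, which
acts by $(t\cdot g)_{(i,j)}=t_jg_{(i,j)}/t_i$. Then
$T_{ji}(t\cdot g)=t_jT_{ji}(g)/t_i$. Accordingly, we give $g_e$ the \emph{weight}
$\omega(e)=\mathbf e_j-\mathbf e_i\in\mathbb Z^\cV$, where $e=(i,j)$. The weight
of a monomial at a vertex is the number of its edges that enter the vertex minus
the number that leave it. Distinct edges have distinct nonzero weights.

\begin{lemma}\label{lem:basic}
Suppose that \eqref{eq:rank} holds.
\begin{enumerate}
\item[(a)] $\cR\cup\cC=\cV$.
\item[(b)] If $i\notin\cC$, then $T_{\cC,\cN_i^+}$ has full generic column rank,
even after all edges entering $i$ are deleted.
\item[(c)] The symmetries form a finite group under composition, and each
satisfies $\sigma(t\cdot g)=t\cdot\sigma(g)$.
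\item[(d)] If $e=(i,j)$ with $i\in\cC$ and $j\in\cR$, then
$\partial\sigma/\partial g_e$ is the $e$-th unit vector for every symmetry
$\sigma$.
\end{enumerate}
\end{lemma}

Nontrivial symmetries exist \cite{hansson}. The next result says that they must
be singular at the network whose modules are all zero. Write $\sigma_e=N_e/D_e$ in
lowest terms, and define the polynomial matrix
\[
\Omega=\left[D_e\frac{\partial N_e}{\partial g_f}
-N_e\frac{\partial D_e}{\partial g_f}\right]_{e,f\in\cE}.
\]

\begin{pro}\label{pro:origin}
Suppose that \eqref{eq:rank} holds. If $\sigma$ is a symmetry and $\Omega(0)$ is
invertible, then $\sigma$ is the identity.
\end{pro}

The proofs are in Appendices~\ref{ap:basic} and \ref{ap:origin}.

\section{Identifiability Analysis}\label{sec:main}

\subsection{Acyclic Networks and Allocation of Signals}

We first let each module be an arbitrary strictly proper transfer function of a
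prescribed order, that is,
\begin{equation}\label{eq:sp}
H_e=q^{-1},\qquad n_e\ge1,\qquad m_e=n_e-1 .
\end{equation}
The orders may differ from edge to edge.

\begin{theorem}\label{thm:graph}
Let $\mathcal G$ be acyclic and let \eqref{eq:sp} hold. Then $\cM$ is generically
identifiable if and only if
\begin{enumerate}
\item[(a)] every vertex is excited or measured, and
\item[(b)] every source is excited and every sink is measured.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{ap:graph}, shows that the data reveal all poles, that
no pole can be moved to another module, and that the residues are then
determined. Condition (a) is the standing assumption of \cite{cheng}, and (b) is
derived there as a consequence of the sufficient conditions
\cite[Prop.~3]{cheng}. The allocation problem now has an explicit solution.

\begin{coro}
In the setting of Theorem~\ref{thm:graph}, the minimum of $|\cR|+|\cC|$ subject to
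generic identifiability is $L$. It is attained exactly by the partitions of $\cV$
with the sources in $\cR$ and the sinks in $\cC$.
\end{coro}

\begin{exam}
Take the edges $(1,2)$, $(2,3)$ and $(1,3)$, with $\cR=\{1,2\}$ and $\cC=\{3\}$.
The data are $G_{32}$ and $G_{31}+G_{32}G_{21}$. Theorem~\ref{thm:graph} gives
generic identifiability, although the two out-neighbors of vertex $1$ share one
sensor. This violates the necessary condition of \cite{nec}, which therefore has
to be read with competing modules of unrestricted order. Indeed, any change in
$G_{21}$ can be absorbed by a $G_{31}$ of higher order. Definition~\ref{def:rob}
excludes such cases.
\end{exam}

\subsection{Arbitrary Networks with Unmodeled Dynamics}

We now allow cycles and arbitrary filters $H_e$.

\begin{assu}\label{as:orders}
Either (i) $m_e\ge1$ for all $e$, the $n_e$ being arbitrary, or (ii) $m_e=0$ and
$n_e=n\ge1$ for all $e$.
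\end{assu}

If all modules have the same orders $(m,n)$, this only excludes $(m,n)=(0,0)$.

\begin{theorem}\label{thm:rank}
Let $\mathcal G$ be arbitrary and let Assumption~\ref{as:orders} hold. Then $\cM$
is robustly generically identifiable if and only if \eqref{eq:rank} holds. In
particular, \eqref{eq:rank} implies that $\cM$ is generically identifiable.
\end{theorem}

The proof is in Appendix~\ref{ap:rank}. Its main steps show that a second
solution must come from a symmetry, and that a symmetry that preserves the orders
satisfies the hypothesis of Proposition~\ref{pro:origin}. The same argument gives a
statement with no bound on the competing orders.

\begin{coro}\label{cor:fir}
Suppose that \eqref{eq:rank} and Assumption~\ref{as:orders}(i) hold. For almost
all $\theta$, every other network of rational modules with the data of
$\gamma(\theta)$ has a pole $x_0\in\CC$ that is not a pole of $\gamma(\theta)$. In
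particular, a generic FIR network is determined by its data among FIR networks of
all orders.
\end{coro}

\begin{remark}
Any condition that guarantees generic identifiability for every
parameterization, such as \cite[Cor.~2]{cheng}, implies \eqref{eq:rank}. To see
this, apply it to static gains: if \eqref{eq:rank} failed, the constant rank
theorem would give an open set of gains at which identifiability fails. Under
Assumption~\ref{as:orders}, Theorem~\ref{thm:rank} thus contains all such
conditions. Example~\ref{ex:two} shows that the containment is strict.
\end{remark}

The next two examples have four layers $\cL_1,\dots,\cL_4$ of two vertices each,
with $\cR=\cL_1\cup\cL_2$ and $\cC=\cL_3\cup\cL_4$. The nonzero blocks of $G$ are
\[
\begin{gathered}
X=G_{\cL_2,\cL_1},\quad M=G_{\cL_3,\cL_2},\quad Y=G_{\cL_4,\cL_3},\\
P=G_{\cL_3,\cL_1},\quad Q=G_{\cL_4,\cL_2}.
\end{gathered}
\]
The data are $M$, $P+MX$, $Q+YM$ and $YP+QX+YMX$. For invertible $M$, they are
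equivalent to
\begin{equation}\label{eq:exdata}
M,\qquad P+MX,\qquad Q+YM,\qquad QM^{-1}P .
\end{equation}

\begin{exam}\label{ex:two}
Let $X,M,Y$ be diagonal and let $P,Q$ be full. The off-diagonal entries of $P$ and
$Q$ are then known, and their diagonal entries determine $X$ and $Y$. Put
\[
u=\Big(\tfrac{Q_{11}P_{12}}{M_{11}},\tfrac{Q_{12}P_{22}}{M_{22}}\Big),\qquad
v=\Big(\tfrac{Q_{21}P_{11}}{M_{11}},\tfrac{Q_{22}P_{21}}{M_{22}}\Big).
\]
Knowing $QM^{-1}P$ amounts to knowing $u_1+u_2$, $v_1+v_2$, $u_1v_1$ and $u_2v_2$.
Elimination leaves a quadratic equation for $u_1$. Generically there are exactly
two solutions, $(u,v)$ and $(\lambda v,u/\lambda)$, where
$\lambda=(u_1+u_2)/(v_1+v_2)$.

Hence \eqref{eq:rank} holds, and Theorem~\ref{thm:rank} applies. But the set of all
static gains is not generically identifiable, so the conditions of \cite{cheng}
fail, and the orders $(0,0)$ must be excluded from Theorem~\ref{thm:rank}. This is
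an acyclic instance of the ambiguity found in \cite{hansson}. It persists for
strictly proper modules if the gains in $X,M,Y$ are multiplied by $q^{-1}$ and
those in $P,Q$ by $q^{-2}$.
\end{exam}

\begin{exam}
Let $X,M,Y$ be full and let $P,Q$ be diagonal. Replacing $(P,Q)$ by $(sP,Q/s)$ and
adjusting $X,Y$ preserves \eqref{eq:exdata} for every scalar $s\neq0$. Hence
\eqref{eq:rank} fails.

The decoupled test of \cite{lh21} asks whether, for generic independent $g$ and
$g'$, the equation $T_{\cC,\star}(g')G(\Delta)T_{\star,\cR}(g)=0$ forces
$\Delta=0$. Here the equation is equivalent to
\[
\begin{gathered}
\Delta_M=0,\quad \Delta_P+M'\Delta_X=0,\quad \Delta_Q+\Delta_YM=0,\\
Q'\Delta_X+\Delta_YP=0 .
\end{gathered}
\]
Thus $Q'M'^{-1}\Delta_P=-\Delta_QM^{-1}P$. If one diagonal entry of $\Delta_P$ or
$\Delta_Q$ is nonzero, then all four are, and $M'$ is obtained from $M$ by scaling
rows and columns. The ratio $M_{11}M_{22}/(M_{12}M_{21})$ is then the same for $M$
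and $M'$, which is false for a generic pair. So $\Delta=0$. Generic decoupled
identifiability therefore does not imply generic local identifiability, which
disproves the equivalence suggested in \cite{lh21}.
\end{exam}

\subsection{Identifiability for All Modules}

Theorem~1 of \cite{cheng} concerns identifiability at every network in the model
set. Following \cite{waarde}, we pose this question for the set
$\cM_{\rm all}$ of networks whose modules are arbitrary nonzero rational elements
of $\cH$. Recall that $\exists\RR$ is the class of problems that reduce in
polynomial time to the solvability of polynomial equations and inequalities over
$\RR$. It contains NP. The class of complementary problems is $\forall\RR$.

\begin{theorem}\label{thm:hard}
Given an acyclic graph and the sets $\cR$ and $\cC$, deciding whether
$\cM_{\rm all}$ is identifiable is $\forall\RR$-complete, and hence coNP-hard.
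This remains true if $\cR$ and $\cC$ partition $\cV$ and every path has at most
three edges.
\end{theorem}

The proof is in Appendix~\ref{ap:hard}. It follows that no condition that is
checkable in polynomial time can be necessary and sufficient here, unless
$\mathrm P=\mathrm{NP}$.

\section{Conclusions}\label{sec:con}

We have characterized generic identifiability by a graph condition for acyclic
networks of strictly proper modules of prescribed orders, and robust generic
identifiability by a rank condition for arbitrary networks. Identifiability for
all modules has been shown to be computationally hard.

Three questions are not settled here. First, we have no exact criterion for
generic identifiability in the sense of Definition~\ref{def:id} beyond
Theorem~\ref{thm:graph}, for example for static gains. Second,
Assumption~\ref{as:orders} does not cover structures that mix all-pole modules
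with modules of other orders. Third, we have no path-based form of
\eqref{eq:rank}. In a four-layer network like that of Appendix~\ref{ap:hard}, with
complete outer connections and an arbitrary middle connection, \eqref{eq:rank}
asks whether given tensor products of generic vectors are independent. To our
knowledge, this problem has combinatorial answers only in special cases
\cite{bdggl}.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Lemma \ref{lem:basic}}\label{ap:basic}

(a) Rescaling a vertex outside $\cR\cup\cC$ moves $g$ and leaves $F$ unchanged,
which contradicts \eqref{eq:rank}.

(b) The matrices $T_{\cC,l}T_{i,\cR}$ with $l\in\cN_i^+$ are linearly independent
by \eqref{eq:rank}. So $T_{\cC,\cN_i^+}$ has full column rank. Let $T^\circ$ be the
transfer matrix after the deletion. Then
$T=T^\circ+T^\circ_{\star,i}G_{i,\star}T$, and
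$T^\circ_{\cC,i}=T^\circ_{\cC,\cN_i^+}G_{\cN_i^+,i}$ because $i\notin\cC$. Hence
the column space of $T^\circ_{\cC,\cN_i^+}$ contains that of $T_{\cC,\cN_i^+}$.

(c) By the Jacobian criterion for algebraic independence, \eqref{eq:rank} says
that $\CC(g)$ is a finite extension of the field $\CC(F)$ generated by the entries
of $F$. The chain rule gives
\begin{equation}\label{eq:chain}
K(\sigma)\,\partial\sigma/\partial g=K(g),
\end{equation}
so both factors on the left have rank $|\cE|$. Substituting $\sigma$ for $g$
therefore embeds $\CC(g)$ into itself and fixes $\CC(F)$. Such an embedding is an
automorphism of the finite extension, and these automorphisms form a finite group.

For every $t$, the map $t^{-1}\cdot\sigma(t\cdot g)$ is a symmetry. It depends
continuously on $t$, which ranges over a connected set, and it takes finitely many
values. So it equals $\sigma$.

(d) Here $T_{\cC,j}$ and $T_{i,\cR}$ are a column and a row of $F$. Hence
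$K(\sigma)$ and $K(g)$ have the same $e$-th column, and \eqref{eq:chain} gives the
claim.

\subsection{Proof of Proposition \ref{pro:origin}}\label{ap:origin}

By Lemma~\ref{lem:basic}(a), every edge $e=(i,j)$ is of at least one of the
following types:
\begin{enumerate}
\item[(I)] $i\in\cC$ and $j\in\cR$;
\item[(II)] $i\in\cR$ and $j\in\cC$;
\item[(III)] $i,j\in\cR\setminus\cC$, or $i,j\in\cC\setminus\cR$.
\end{enumerate}
Passing to the transpose network \cite{cheng} exchanges $\cR$ and $\cC$, transposes
$F$, and preserves the hypotheses. For type III we may therefore assume
$i,j\in\cR\setminus\cC$.

\emph{Step 1: Local coordinates.} By Lemma~\ref{lem:basic}(c) and unique
factorization, all monomials of $N_e$ have the same weight, and so do those of
$D_e$. The two weights differ by $\omega(e)\ne0$, so at most one of $N_e(0)$ and
$D_e(0)$ is nonzero. Exactly one is, because $\Omega(0)$ has no zero row.

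Call $e$ \emph{inverted} if $D_e(0)=0$. Put $u_e=1/\sigma_e$ if $e$ is inverted,
and $u_e=\sigma_e$ otherwise. Then $u$ is analytic near $0$ and $u(0)=0$. Its
Jacobian at $0$ is $\Omega(0)$ up to nonzero row factors, so $u$ is a local
coordinate system. The monomials of $u_e$ have weight $\omega(\bar e)$ if $e$ is
inverted, and $\omega(e)$ otherwise. Its linear part is accordingly
$c_eg_{\bar e}$ or $c_eg_e$, with $c_e\ne0$. Since the linear parts are
independent, the reverse of an inverted edge is again an inverted edge.

\emph{Step 2: No edge is inverted.} Suppose that $e=(i,j)$ is inverted. Then
$\sigma_{\bar e}$ depends on $g_e$, and $\sigma_e$ depends on $g_{\bar e}$. By
Lemma~\ref{lem:basic}(d), neither $e$ nor $\bar e$ has type I, so $e$ has type III.

Let $\hat T$ be the transfer matrix of the graph without $e$. The rank-one update
formula gives $T_{\cC,j}=\hat T_{\cC,j}/(1-g_e\hat T_{ij})$. Since $j\in\cR$,
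\[
T_{\cC,j}(g)=T_{\cC,j}(\sigma)
=\frac{u_e\,\hat T_{\cC,j}(\sigma)}{u_e-\hat T_{ij}(\sigma)} .
\]
The entries of $\hat T(\sigma)$ are rational in the coordinates $u_f$ with
$f\ne e$, and $\hat T_{ij}\ne0$ because $\bar e$ is an edge. Thus, near $0$, the
analytic function $T_{\cC,j}(g)$ vanishes on a dense subset of $\{u_e=0\}$, and
hence on all of it.

Every monomial of $u_e$ has weight $\omega(\bar e)$, so it contains an edge
entering $i$. It follows that $T_{\cC,j}=0$ when those edges are deleted. This
contradicts Lemma~\ref{lem:basic}(b).

\emph{Step 3: Every $c_e$ equals $1$.} Now $\sigma=u$. For type I, use
Lemma~\ref{lem:basic}(d). For type II, $T_{ji}$ is an entry of $F$ with linear part
$g_e$, while $T_{ji}(\sigma)$ has linear part $c_eg_e$.

For type III, let $S$ be the subspace on which all edges entering $i$ vanish. If
$f$ enters $i$, then every monomial of $\sigma_f$ contains an edge entering $i$. So
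$\sigma$ restricts to a locally invertible map of $S$. If $f$ is not incident to
$i$, then a monomial of $\sigma_f$ with an edge leaving $i$ also has an edge
entering $i$, and vanishes on $S$. Consequently, on $S$, neither $T_{\cC,l}(g)$ nor
$T_{\cC,l}(\sigma)$ depends on the edges leaving $i$, for any $l\ne i$.

Since $i\in\cR\setminus\cC$, the equality $T_{\cC,i}(\sigma)=T_{\cC,i}(g)$ reads
\[
\sum_{l\in\cN_i^+}T_{\cC,l}(\sigma)\,\sigma_{(i,l)}
=\sum_{l\in\cN_i^+}T_{\cC,l}(g)\,g_{(i,l)} .
\]
Differentiating on $S$ with respect to $g_e$, and using $j\in\cR$, we obtain
\[
\sum_{l\in\cN_i^+}T_{\cC,l}(\sigma)\,\frac{\partial\sigma_{(i,l)}}{\partial g_e}
=T_{\cC,j}(g)=T_{\cC,j}(\sigma).
\]
By Lemma~\ref{lem:basic}(b), the vectors $T_{\cC,l}(\sigma)$ are independent at
generic points of $S$. Hence $\partial\sigma_e/\partial g_e=1$ on $S$, and $c_e=1$.

\emph{Step 4: Iteration.} We finish with the classical argument of H.~Cartan. If
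$\sigma$ is not the identity, then $\sigma=g+h+\cdots$, where $h$ is the first
nonzero homogeneous term of degree at least two. The $k$-th iterate of $\sigma$ is
$g+kh+\cdots$, which is never the identity. This contradicts
Lemma~\ref{lem:basic}(c).

\subsection{Proof of Theorem \ref{thm:graph}}\label{ap:graph}

If (a) fails at a vertex, then rescaling that vertex by a factor close to $1$ gives
another network in $\cM$ with the same data. If (b) fails, then the modules at the
offending source or sink do not affect the data. This proves necessity.

Assume (a) and (b). Almost every $\theta$ has algebraically independent entries over
$\QQ$, and we fix such a $\theta$. In the variable $z=q$, the modules are
\[
G_e(z)=\sum_{p:\,e(p)=e}\frac{\rho_p}{z-p},
\]
where $e(p)$ denotes the edge that carries the pole $p$. All poles $p$ and residues
$\rho_p$ together are algebraically independent, since $\theta$ is a polynomial
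function of them and has the same number of entries.

As $\mathcal G$ is acyclic, $T_{cr}$ is the sum, over all paths from $r$ to $c$, of
the product of their modules. It is affine in $g_e$, where $e=(i,j)$, with
coefficient $T_{cj}T_{ir}$. By algebraic independence, a nonzero polynomial over
$\QQ$ in the modules other than $G_{e(p)}$ is finite and nonzero at $p$. This gives
the following fact for any vertices $c,r$ and any pole $p$ with $e(p)=e$.
\begin{enumerate}
\item[($*$)] If $r\preceq i$ and $j\preceq c$, then $T_{cr}$ has a simple pole at
$p$ with residue $\rho_pT_{cj}(p)T_{ir}(p)$. Otherwise $T_{cr}$ does not involve
$g_e$, and it is either identically zero or finite and nonzero at $p$.
\end{enumerate}

Let $G'$ be a network in $\cM$ with the same data, and let $T'=(I-G')^{-1}$.

\emph{Step 1: The poles.} By (b), every edge lies on a path from $\cR$ to $\cC$. So
all $\sum_en_e$ poles occur in the data, and each is a pole of some module of $G'$.
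These modules have at most $\sum_en_e$ poles in total, counted with multiplicity.
Hence each $p$ is a simple pole of exactly one module $G'_{e'(p)}$, with a residue
$\rho_p'\ne0$, and $G'$ has no other poles. By strict properness, it suffices to
prove $e'(p)=e(p)$ and $\rho'_p=\rho_p$.

\emph{Step 2: The residues.} Fix $p$, and write $e=e(p)=(i,j)$ and
$e'=e'(p)=(i',j')$. Call $(c,r)\in\cC\times\cR$ \emph{adapted} to $p$ if
$r\preceq i'$ and $j'\preceq c$, with $r=i'$ if $i'\in\cR$ and $c=j'$ if
$j'\in\cC$. Such pairs exist by (b).

For an adapted pair we have $T'_{cj'}=T_{cj'}$. Indeed, both equal $1$ if
$j'\in\cC$, and otherwise $j'\in\cR$ and both are entries of the data. Likewise
$T'_{i'r}=T_{i'r}$. These functions do not involve $G'_{e'}$, so they have no pole
at $p$, and by ($*$) they do not involve $G_e$. With $\kappa=T_{cj'}T_{i'r}\ne0$ we
have
\begin{equation}\label{eq:split}
T_{cr}=\kappa\,G'_{e'}+\big(\text{a polynomial in }G'_f,\ f\ne e'\big).
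\end{equation}
Taking residues at $p$ gives
\begin{equation}\label{eq:res}
\rho'_p=\rho_p\,\phi_p(p),\qquad
\phi_p:=\frac{T_{cj}T_{ir}}{T_{cj'}T_{i'r}}\ne0 .
\end{equation}
The rational function $\phi_p(z)$ does not involve $G_e$. Since $p$ is
transcendental over its coefficients, $\phi_p$ is the same for all adapted pairs.

\emph{Step 3: If $\phi_p$ has a pole at a pole $s$ of $G$, then $\phi_s$ can be
written without $G_{e(p)}$.} By ($*$), the denominator in \eqref{eq:res} does not
vanish at $s$. So the numerator has a pole at $s$, and $e(p)$ and $e(s)$ are
distinct edges on a common path. Rename $p,s$ as $p_1,p_2$ so that $e(p_1)$ comes
first, and let $v$ be the vertex that $e(p_1)$ enters.

Suppose that $v\in\cC$. Then $p_1$ is a pole in row $v$ of the data, so $e'(p_1)$
enters a vertex $j'\preceq v$. Hence some pair adapted to $p_1$ has $c\preceq v$.
For this pair, $\phi_{p_1}$ involves only edges between vertices $\preceq v$, and so
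it does not involve $G_{e(p_2)}$.

Suppose that $v\in\cR$. Then $p_2$ is a pole in column $v$ of the data. In the same
way, some pair adapted to $p_2$ has $r\succeq v$, and for this pair $\phi_{p_2}$
does not involve $G_{e(p_1)}$.

By (a), one of the two cases occurs. So one of $\phi_p,\phi_s$ can be written
without the module of the other pole. By ($*$), it cannot be $\phi_p$.

\emph{Step 4: $\phi_p$ is constant.} Insert \eqref{eq:res}, for all poles, into
\eqref{eq:split}. The result is a rational identity in algebraically independent
quantities. It therefore remains true when we vary $p$ and $\rho_p$ and fix all
other poles and residues. Let $\QQ_p$ be the field generated by the fixed
quantities. The functions $\kappa$ and $\phi_p$ do not vary. For $s\ne p$, the
residue $\rho'_s$ is constant if $e(s)=e$, and otherwise it is a rational function
of $G_e(s)$ with coefficients in $\QQ_p$.

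Suppose that $\phi_p$ has a pole $p_*\in\CC$, which is then algebraic over $\QQ_p$.
Let $p\to p_*$ with $\rho_p$ fixed. If $e(s)\ne e$ and $s\ne p_*$, then $G_e(s)$
tends to a number that is transcendental over $\QQ_p$, so $\rho_s'$ converges. If
$s=p_*$, then $\rho'_s$ is constant by Step 3. Thus, at a fixed $z$ outside a finite
set, all terms of \eqref{eq:split} remain bounded except $\kappa(z)\rho'_p/(z-p)$,
which is unbounded. This is a contradiction.

Suppose that $\phi_p$ has a pole at infinity. Let $p\to\infty$ with
$\rho_p=-\lambda p$, where $\lambda$ is transcendental over $\QQ_p$. Then
$\rho_p/(s-p)\to\lambda$, so again every $\rho_s'$ with $s\ne p$ converges. But
$\rho'_p/(z-p)\sim\lambda\phi_p(p)$ is unbounded, and we reach the same
contradiction. Having no poles, $\phi_p$ is constant.

\emph{Step 5: Conclusion.} We have $\phi_p(z)=\Phi(G(z))$, where $\Phi\in\QQ(g)$ is
the nonzero quotient in \eqref{eq:res}. It has weight $\omega(e')-\omega(e)$. The map
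$(s,\rho)\mapsto(-\rho/s,\ \rho/(1-s))$ is birational, so the $2|\cE|$ values of the
modules at $z=0$ and $z=1$ are algebraically independent. Therefore
$\Phi(G(0))=\Phi(G(1))$ forces $\Phi$ to be constant. Its weight is then zero, so
$e'=e$, $\phi_p=1$ and $\rho_p'=\rho_p$.

\subsection{Proof of Theorem \ref{thm:rank} and Corollary \ref{cor:fir}}
\label{ap:rank}

Let $\KK\subset\CC$ be the algebraic closure of the field generated by the
coefficients of the filters $H_e$. It is countable. Call $\theta\in\CC^d$
\emph{generic} if its entries are algebraically independent over $\KK$. Almost all
real $\theta$ are generic, and any two generic vectors are related by an
automorphism of $\CC$ that fixes $\KK$. For a given $\theta$, call $x_0\in\CC$
\emph{regular} if all $H_e(x_0)$ and $A_e(x_0)$ are finite and nonzero.

We use Bertini's theorem in the following form \cite[Thm.~3.3.1]{laz}. If $Z$ is an
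irreducible complex variety and $Z\to\CC^k$, with $k\ge2$, is a morphism with dense
image, then the preimage of every line in a nonempty Zariski-open set of lines is
irreducible.

\begin{lemma}\label{lem:curve}
Let $\gamma=\gamma(\theta)$ have the form \eqref{eq:model}, with any nonzero
$H_e\in\KK(x)$, all $m_e\ge1$, and $\theta$ generic.
\begin{enumerate}
\item[(a)] For distinct regular $x_1,x_2\in\KK$, the $2|\cE|$ entries of
$\gamma(x_1)$ and $\gamma(x_2)$ are algebraically independent over $\KK$. In
particular, so are the entries of $\gamma$.
\item[(b)] If $P\in\KK[g]$ is not constant, then $P(\gamma)$ vanishes at some
regular point.
\item[(c)] If $P_1,P_2\in\KK[g]$ are coprime, then $P_1(\gamma)$ and $P_2(\gamma)$
have no common regular zero.
\item[(d)] If $\eta\in\CC(x)$ is algebraic over $\KK(\gamma)$, then
$\eta\in\KK(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficients $b_{e,0},b_{e,1}$ can be recovered rationally from
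$\gamma_e(x_1)$, $\gamma_e(x_2)$ and the other coefficients.

(b) By linear interpolation, there is a $\theta^*$ with all $A_e=1$ for which
$P(\gamma(\theta^*))$ vanishes at $x_1$ but not at $x_2$. By Rouch\'e's theorem, a
regular zero exists for all complex parameter vectors near $\theta^*$. One of them
is generic, and an automorphism of $\CC$ over $\KK$ transfers the claim to $\theta$.

(c) For regular $x_0$, the vector $\theta$ can be recovered from $x_0$,
$\gamma(x_0)$ and the $d-|\cE|$ coefficients other than the $b_{e,0}$. So
$\gamma(x_0)$ has transcendence degree at least $|\cE|-1$ over $\KK$. A common zero
of coprime polynomials has transcendence degree at most $|\cE|-2$.

(d) Let $\Pi\in\KK[g,\xi]$ be irreducible with $\Pi(\gamma,\eta)=0$. It has positive
degree in $\xi$ by (a), and it remains irreducible over $\CC$. Let $\KK_1$ be the
algebraic closure of the field generated over $\KK$ by all coefficients except the
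vectors $b_0=(b_{e,0})$ and $b_1=(b_{e,1})$. With entrywise products, we can write
$\gamma=h(x)(b_0+b_1x)+l(x)$, where $h_e=H_e/A_e$ and $l_e$ belong to $\KK_1(x)$.
Let $U$ be the set of regular points. The variety
\[
Z=\{(x,y,\xi):x\in U,\ \Pi(h(x)y+l(x),\xi)=0\}
\]
is defined over $\KK_1$. It is isomorphic to $U\times\{\Pi=0\}$, hence irreducible,
and its projection to $(x,y)\in\CC^{1+|\cE|}$ has dense image.

By Bertini's theorem, some line $y=b_0^*+b_1^*x$ whose coefficients are
algebraically independent over $\KK_1$ has an irreducible preimage. Applying an
automorphism of $\CC$ over $\KK_1$, we obtain the same for $y=b_0+b_1x$. So the curve
$\{(x,\xi):x\in U,\ \Pi(\gamma(x),\xi)=0\}$ is irreducible. It contains the graph of
$\eta$, and thus has one point over almost every $x$. By (a), the leading coefficient
and the discriminant of $\Pi$ in $\xi$ do not vanish at $\gamma$. Hence $\Pi$ has
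degree one in $\xi$.
\end{proof}

Fix a generic $\theta\in\Theta$ and put $\gamma=\gamma(\theta)$. In case (ii) of
Assumption~\ref{as:orders},
\begin{equation}\label{eq:recip}
1/\gamma_e=H_e^{-1}(\beta_{e,0}+\dots+\beta_{e,n}x^n)
\end{equation}
with algebraically independent $\beta_{e,l}$, so Lemma~\ref{lem:curve} applies to the
entrywise reciprocal $1/\gamma$. In both cases, therefore, the entries of $\gamma$ are
algebraically independent over $\KK$, and statement (d) holds. Call $\gamma'$ a
\emph{solution} if $\det(I-G(\gamma'))\ne0$ and $F(\gamma')=F(\gamma)$.

\smallskip
\noindent\textbf{Sufficiency.} Assume \eqref{eq:rank}.

\emph{Step 1: Rational solutions come from symmetries.} By the Jacobian criterion,
each $g_e$ satisfies a polynomial equation $\Pi_e(F(g),g_e)=0$ over $\QQ$ whose
leading coefficient in $g_e$ does not vanish at $F(g)$. For any solution $\gamma'$,
the entry $\gamma_e'$ is thus a root of the nonzero polynomial
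$\Pi_e(F(\gamma),\cdot)$. In particular, only finitely many solutions are meromorphic
on $|x|<1$.

If $\gamma'$ is rational, then Lemma~\ref{lem:curve}(d) gives
$\gamma'=\sigma(\gamma)$ with $\sigma\in\KK(g)^\cE$. As the entries of $\gamma$ are
algebraically independent, $\sigma$ is a symmetry.

\emph{Step 2: Solutions of the prescribed orders are generic.} In Steps 2 and 3, let
$\gamma'$ be a solution with $\gamma'_e=H_eB'_e/A'_e$, where $B'_e$ and $A'_e\ne0$ are
complex polynomials of degrees at most $m_e$ and $n_e$. Normalize the lowest nonzero
coefficient of each $A'_e$ to one.

By Lemma~\ref{lem:basic}(c), $\sigma^{-1}$ is a power of $\sigma$, so it has
coefficients in $\KK$. Since $\gamma=\sigma^{-1}(\gamma')$ and each $B_e/A_e$ is in
lowest terms, the remaining $d$ coefficients of the $A'_e$ and $B'_e$ generate over
$\KK$ a field that contains $\theta$. They are therefore algebraically independent,
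and none of them is zero. Thus $\gamma'=\gamma(\theta')$ with $\theta'$ generic.
Exchanging the roles of $\gamma$ and $\gamma'$ shows that $\KK(\theta)=\KK(\theta')$,
so we may differentiate with respect to either vector.

\emph{Step 3: $\gamma'=\gamma$.} Consider case (i). Differentiating
$\gamma'_e=N_e(\gamma)/D_e(\gamma)$ gives
\begin{equation}\label{eq:diff}
\Omega(\gamma)\,\frac{\partial\gamma}{\partial\theta'}
=\diag\big(D_e(\gamma)^2\big)\,\frac{\partial\gamma'}{\partial\theta'} .
\end{equation}
Let $x_0$ be regular for $\theta$. Both factors on the left are finite at $x_0$. Put
\[
\lambda_e=\frac{D_e(\gamma)}{A'_e}=\frac{N_e(\gamma)}{H_eB'_e}.
\]
The value $\lambda_e(x_0)$ is finite because $A'_e$ and $B'_e$ are coprime, and it is
nonzero by Lemma~\ref{lem:curve}(c).

Row $e$ on the right of \eqref{eq:diff} is supported on the coefficients of module
$e$. It has the entry $\lambda_e^2H_eA'_e$ and, if $n_e\ge1$, the entry
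$-\lambda_e^2H_exB_e'$. If the first vanishes at $x_0$, then $n_e\ge1$, $x_0\ne0$ and
$B'_e(x_0)\ne0$, so the second does not. The right side therefore has rank $|\cE|$ at
$x_0$. Hence $\det\Omega(\gamma)$ has no regular zero. By Lemma~\ref{lem:curve}(b),
$\det\Omega$ is a nonzero constant, and Proposition~\ref{pro:origin} gives
$\gamma'=\gamma$.

Consider case (ii), and let $\tau(u)=1/\sigma(1/u)$ entrywise, so that
$1/\gamma'=\tau(1/\gamma)$. For edges $e$ and $f$, put
\[
\psi=\frac{H_e}{H_f}\,\frac{\partial\tau_e}{\partial u_f}(1/\gamma).
\]
The function $H_e/\gamma'_e$ is a polynomial of degree at most $n$ in $x$. By
\eqref{eq:recip}, its derivatives with respect to $\beta_{f,0}$ and $\beta_{f,n}$ are
$\psi$ and $x^n\psi$. Both are polynomials of degree at most $n$, so $\psi$ does not
depend on $x$. Comparing its values at $x_1$ and $x_2$ and using
Lemma~\ref{lem:curve}(a), we see that $\partial\tau_e/\partial u_f$ is constant. So
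$\tau$ is affine. Comparing weights by Lemma~\ref{lem:basic}(c) gives
$\sigma_e=c_eg_e$ with $c_e\ne0$, and Proposition~\ref{pro:origin} applies again.

\emph{Step 4: Robustness.} Suppose that a solution $\gamma'\in\cH^\cE$ is a uniform
limit of networks in $\cM$. Scale each pair $(A_e,B_e)$ in the approximating sequence
to unit coefficient norm, and pass to a convergent subsequence. The limit is nonzero
and satisfies $A'_e\gamma'_e=H_eB_e'$, so $A'_e\ne0$. By Steps 2 and 3,
$\gamma'=\gamma$. Each of the finitely many other solutions in $\cH^\cE$ thus has a
positive distance from $\cM$. Any smaller $\epsilon>0$ satisfies
Definition~\ref{def:rob}.

\smallskip
\noindent\textbf{Proof of Corollary~\ref{cor:fir}.} Let $\gamma'=\sigma(\gamma)$ be a
rational solution, as in Step 1, with no pole at a regular point. By
Lemma~\ref{lem:curve}(b) and (c), every $D_e$ is constant. So $\sigma$ is a polynomial
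map of finite order, and its Jacobian is invertible everywhere.
Proposition~\ref{pro:origin} gives $\gamma'=\gamma$.

\smallskip
\noindent\textbf{Necessity.} Suppose that $\nu=\mathrm{gRank}(K)<|\cE|$. Then
$K(\gamma)$ has a $\nu\times\nu$ submatrix $K_1$ with $\delta=\det K_1\ne0$. Let its
rows correspond to the entries $F_1$ of $F$, and its columns to the edges $\cE_1$.
Choose $e_0\notin\cE_1$.

To handle the zeros of $\delta\in\cH$, we use the rescaling from Tougeron's implicit
function theorem \cite{toug}. For $s\in\RR$ and $y\in\cH^\nu$, let
$\Delta_{\cE_1}=\delta y$ and $\Delta_{e_0}=s\delta^2$, with all other entries of
$\Delta$ equal to zero. For small $(s,y)$, the network $\gamma+\Delta$ is well-posed,
and the Neumann series for $T(\gamma+\Delta)$ gives
\[
F_1(\gamma+\Delta)-F_1(\gamma)=\delta K_1y+\delta^2\Psi(s,y).
\]
Here $\Psi$ is analytic with values in $\cH^\nu$, and $\Psi$ and
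$\partial\Psi/\partial y$ vanish at $(0,0)$. By the implicit function theorem in
Banach spaces, the equation $y+\mathrm{adj}(K_1)\Psi(s,y)=0$ has an analytic solution
$y(s)$ for $|s|<s_0$, with $y(0)=0$. Multiplying the equation by $\delta K_1$ shows
that $F_1(\gamma+\Delta(s))=F_1(\gamma)$.

Fix $|x_0|<1$ with $\delta(x_0)\ne0$. Near $\gamma(x_0)$, the differentials of $F_1$
span those of $F$. So the value of $F(\gamma+\Delta(s))$ at $x_0$ is constant for
small $s$, and by analyticity for all $|s|<s_0$. Such points $x_0$ are dense in the
disc, so $F(\gamma+\Delta(s))=F(\gamma)$. Since $\Delta(s)\ne0$ for $s\ne0$ and
$\Delta(s)\to0$ as $s\to0$, no $\epsilon$ satisfies Definition~\ref{def:rob} at any
generic $\theta$.

\subsection{Proof of Theorem \ref{thm:hard}}\label{ap:hard}

The set $\cM_{\rm all}$ fails to be identifiable if and only if $F(g)=F(g')$ for two
distinct real vectors with nonzero entries. Indeed, such vectors are networks in
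$\cM_{\rm all}$. Conversely, two distinct networks with equal data can be evaluated at
a real point where they differ and all their modules are finite and nonzero. With
$T(g)$ and $T(g')$ as additional unknowns, this is an existential sentence of
polynomial size. So the problem lies in $\forall\RR$.

For hardness we use the following result of Kim, de Mesmay and Miltzow \cite{kmm},
which belongs to the circle of Mn\"ev's universality theorem. It is
$\exists\RR$-complete to decide whether a matroid of rank three, given by its
independent sets, is representable over $\RR$. We refer to \cite{oxley} for matroid
terminology.

Loops can be deleted, and a disconnected loopless matroid of rank three is always
representable over $\RR$. So we may assume that the matroid is connected. Its circuits
have at most four elements, and its cocircuits are the complements of its rank-two
flats, so both can be listed in polynomial time. Moreover, any two distinct elements
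$k,l$ form the intersection of a circuit and a cocircuit. To see this, take a circuit
containing both, remove $l$, extend the result to a basis, and take the fundamental
cocircuit of $k$.

Build a network with four layers. The first has an excited vertex for each circuit, the
second a measured vertex $u_k$ for each element $k$, the third an excited vertex $v_k$
for each element $k$, and the fourth a measured vertex for each cocircuit. There is an
edge from each circuit to $u_k$ for each of its elements $k$, an edge from $u_k$ to
$v_k$, and an edge from $v_k$ to each cocircuit that contains $k$. Denote these three
blocks of $G$ by $\beta$, $\diag(\mu)$ and $\alpha$. The nonzero blocks of the data are
$\beta$, $\alpha$ and $\alpha\diag(\mu)\beta$.

Every real vector is a difference of two vectors with nonzero entries. Hence
identifiability fails if and only if
\begin{equation}\label{eq:orth}
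\alpha\diag(\delta)\beta=0
\end{equation}
for a real $\delta\ne0$ and real matrices $\alpha,\beta$ such that the supports of the
rows of $\alpha$ are the cocircuits and the supports of the columns of $\beta$ are the
circuits.

Suppose that the matroid has a real representation. Then each cocircuit is the support
of a vector in its row space, and each circuit is the support of a vector in its kernel.
These vectors satisfy \eqref{eq:orth} with $\delta=(1,\dots,1)$.

Conversely, suppose that \eqref{eq:orth} holds. The entry belonging to a circuit and a
cocircuit with intersection $\{k,l\}$ shows that $\delta_k\ne0$ implies $\delta_l\ne0$.
So $\delta$ has no zero entry. The columns of $\alpha\diag(\delta)$ indexed by a circuit
are dependent, by \eqref{eq:orth}. The columns indexed by a basis are independent,
because the rows of its fundamental cocircuits form a nonsingular diagonal submatrix.
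Thus $\alpha\diag(\delta)$ represents the matroid.

The network is therefore identifiable if and only if the matroid is not representable
over $\RR$, which completes the proof.

\end{document}
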